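\documentclass{amsart}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\R{{\mathbf R}}
\def\F{{\mathbf F}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Jac{\mathrm{Jac}}
\def\rank{\mathrm{rank}}
\def\sign{\mathrm{sign}}

\title[Quadratic twists of rank three and four]
{A quadratic twist of rank four over $\Q(u)$, and twists of rank three for every elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exhibit an elliptic curve $E$ over $\Q$ with a nonconstant quadratic twist
of rank at least $4$ over $\Q(u)$. Equivalently, we find a hyperelliptic curve
$s^2=g(u)$ whose jacobian has $E^4$ as an isogeny factor over $\Q$. This solves
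a problem of Rubin and Silverberg, and shows unconditionally that
$\gg x^{1/12}$ squarefree integers $|D|<x$ give a twist of $E$ of rank at
least $4$. We also deduce from the Parity Conjecture that \emph{every} elliptic
curve over $\Q$ has $\gg x^{1/k}/\log^2 x$ such twists of odd rank at least
$3$, where $k\le 7$ if $j\ne 0,1728$, and $k\le 20$ in all cases.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $E: y^2=f(x)$ be an elliptic curve over $\Q$, with $f$ a monic cubic.
For $D$ in $\Q^\times$ or in $\Q(u)^\times$ we write $E_D$ for the twist
$Dy^2=f(x)$. For $D\in\Q^\times$ we write $r_E(D)$ for the rank of $E_D(\Q)$
and $w(E_D)$ for the root number. The Parity Conjecture is the equality
$w(E_D)=(-1)^{r_E(D)}$. As in \cite{RS}, $N_r(E,x)$ is the number of
squarefree integers $D$ with $|D|<x$ and $r_E(D)\ge r$, and $N_r^+(E,x)$ is
the number of these for which $r_E(D)\equiv r \pmod 2$. All lower bounds
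are for sufficiently large $x$, with constants depending on $E$.

Gouv\^ea and Mazur \cite{GM} deduced from the Parity Conjecture that
$N_2^+(E,x)\gg x^{1/2-\epsilon}$ for every $E$. When $j(E)\ne0,1728$, Mestre
\cite{Mestre} found a twist of rank at least $2$ over $\Q(u)$ by a polynomial
of degree $14$, and Xarles \cite{Xarles} found one by a polynomial of degree
$12$. Stewart and Top \cite{STop} showed how to turn such twists into lower
bounds for $N_r(E,x)$.

Higher ranks have been reached for special curves. Twists of rank at least $3$
over $\Q(u)$ were found by Stewart and Top, by Mestre \cite{Mestre98}, and by
Rubin and Silverberg \cite{RS}. The last authors proved
$N_3(E,x)\gg x^{1/6}$ for several families of curves with rational
$2$-torsion. Under the Parity Conjecture they obtained
$N_3^+(E,x)\gg x^{1/3}$ and $N_4^+(E,x)\gg x^{1/6}$ for certain curves with a
rational isogeny. In Problem 6.1 of \cite{RS} they asked for a twist of rank
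at least $4$ over $\Q(u)$, or else one of rank $3$ by a polynomial of degree at
most $10$. Kuwata \cite{Kuwata} found an example of the second kind over
$\Q(\sqrt{-3})$. Later Rubin and Silverberg \cite{RS4} gave curves with
infinitely many twists of rank at least $4$, parametrized by curves of genus
one. As far as we know, no twist of rank $4$ over $\Q(u)$ has been found
before.

Our first result (Theorem \ref{rank4thm}) is that the curve
$$
E: y^2=x^3+45x-18
$$
of conductor $162$ has rank at least $4$ over $\Q(u)$ after twisting by
$$
g(u)=5\bigl((3u^8+28u^6-14u^4+28u^2+3)^3+1125(u^6-5u^4-5u^2+1)^4\bigr).
$$
This solves Problem 6.1 of \cite{RS}. It gives, with no appeal to parity,
$$
N_4(E,x)\gg x^{1/12}
$$
for this curve, its twists, and the curves isogenous to them
(Theorem \ref{dens4}).

Our second result removes all restrictions on the curve from the bounds for
rank $3$, at the cost of a smaller exponent. Put
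\begin{equation}
\label{kdef}
k(E)=\begin{cases}
6 & \text{if $j(E)<1728$ and $j(E)\ne0$,}\\
7 & \text{if $j(E)>1728$,}\\
8 & \text{if $j(E)=1728$,}\\
20 & \text{if $j(E)=0$.}
\end{cases}
\end{equation}
We show (Theorem \ref{dens3}) that the Parity Conjecture implies
$$
N_3^+(E,x)\gg x^{1/k(E)}/\log^2x
$$
for every elliptic curve $E$ over $\Q$. We know of no earlier proof, even
under the Parity Conjecture, that $N_3(E,x)\to\infty$ for every $E$. Costa and
Lozano-Robledo (\S7 of \cite{CL}) recently combined parity with Mestre's twist,
and pointed out that this does not work for all curves.

By a theorem of Monsky \cite{Monsky}, the Parity Conjecture over $\Q$ follows
from the finiteness of Tate--Shafarevich groups. That finiteness has recently
been announced by OpenAI (see \S1 of \cite{Gehrunger}). Granting it, our bound
for $N_3^+$ is unconditional, as are the conditional bounds recalled above. We
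have not checked that work, so we state the Parity Conjecture as a hypothesis
wherever it is used.

The idea behind the rank $4$ example is that two known constructions of rank
$2$ can be carried out on the same conic (\S\ref{construct}). One is Mestre's.
The other is the construction for curves with a $3$-isogeny given in
\cite{HLP} and Corollary 3.5 of \cite{RS}. In general they produce points on
two curves that are not isogenous. In \S\ref{rank4} we use a value of the
parameter for which a $7$-isogeny joins the two curves and the conic has a
rational point. For rank $3$ we need twists of rank $2$ by a polynomial that
changes sign (\S\ref{rank2}). It turns out that Xarles's polynomial does so
when $j<1728$ and Mestre's does so when $j>1728$, and we supply further
polynomials for $j=0$ and $1728$. The counting is done in \S\ref{densities},
and in \S\ref{remarks} we describe what remains open.

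\section{Constructing twists}
\label{construct}

In this section $K$ is a field of characteristic zero, and a prime denotes
$d/du$. We test independence of points with differentials, following \S4 of
\cite{STop}.

\begin{lem}
\label{indep}
Let $E$ be an elliptic curve over $K$ and let $g\in K[u]$. For $1\le i\le r$,
let $f_i\in K[x]$ be a monic squarefree cubic or quartic such that the elliptic
curve $y^2=f_i(x)$ is $K$-isogenous to $E$. Suppose $x_i,y_i\in K(u)^\times$
satisfy $gy_i^2=f_i(x_i)$, and the functions $x_i'/y_i$ are linearly
independent over $K$. Then $\rank(E_g(K(u)))\ge r$.
\end{lem}

\begin{proof}
A curve of genus one receives no nonconstant map from a rational curve, so $g$
is not a square in $\bar K(u)$. Let $C$ be the smooth projective curve with
equation $s^2=g(u)$, and let $\iota(u,s)=(u,-s)$. Then $E_g(K(u))$ is the group
of $K$-morphisms $\psi:C\to E$ with $\psi\circ\iota=-\psi$.

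Compose $(u,s)\mapsto(x_i,sy_i)$ with an isogeny to obtain $\phi_i:C\to E$. If
$\omega$ is a nonzero invariant differential on $E$, then $\phi_i^*\omega$ is a
nonzero constant multiple of $(x_i'/y_i)\,du/s$. Hence
$\psi_i=\phi_i-\phi_i\circ\iota$ lies in $E_g(K(u))$ and satisfies
$\psi_i^*\omega=2\phi_i^*\omega$. The map $\psi\mapsto\psi^*\omega$ is additive,
so the $\psi_i$ are independent.
\end{proof}

For $\beta\in K$ with $\beta\ne0,27/4$, put
$$
f_\beta(x)=x^3-\beta x+\beta,\qquad \tilde f_\beta(x)=x^3+\beta(x+1)^2.
$$
Both cubics have discriminant $\beta^2(4\beta-27)$. Let $A_\beta$ and
$\tilde A_\beta$ be the elliptic curves $y^2=f_\beta(x)$ and
$y^2=\tilde f_\beta(x)$. Since
\begin{equation}
\label{jinv}
j(A_\beta)=1728+\frac{27\cdot1728}{4\beta-27},
\end{equation}
every elliptic curve over $K$ with $j\ne0,1728$ is a quadratic twist of some
$A_\beta$.

\begin{lem}
\label{ident}
Suppose $a,b,c\in K[u]$ are nonzero and $a+b+c=0$. Put
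$$
p=a^2+ab+b^2,\qquad G=p^3-\beta(abc)^2,\qquad W=ab'-a'b.
$$
Then
\begin{align}
f_\beta\Bigl(-\frac{p}{ab}\Bigr)&=-\frac{G}{(ab)^3},&
\tilde f_\beta\Bigl(-\frac{p}{c^2}\Bigr)&=-\frac{G}{c^6},\label{values}\\
\Bigl(\frac{p}{ab}\Bigr)'&=\frac{c(a-b)W}{(ab)^2},&
\Bigl(\frac{p}{c^2}\Bigr)'&=\frac{(a-b)W}{c^3}.\label{derivs}
\end{align}
The polynomials $p$, $G$, $W$ are unchanged by cyclic permutations of $a,b,c$,
so the permuted formulas also hold.
\end{lem}

\begin{proof}
The invariance follows from $p=-(ab+bc+ca)$ and $c=-a-b$. We have $p+ab=c^2$.
Thus $1-x=c^2/(ab)$ when $x=-p/(ab)$, and $1+x=ab/c^2$ when $x=-p/c^2$, which
gives \eqref{values}. For \eqref{derivs}, differentiate $p/(ab)=a/b+1+b/a$ and
$p/c^2=1+a/c+(a/c)^2$, using $(b/a)'=W/a^2$ and $(a/c)'=W/c^2$.
\end{proof}

\begin{rem}
The first formula in \eqref{values} underlies Mestre's twist, and the second
describes the twist of rank $2$ for curves with a $3$-isogeny. A link between
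the two curves already appears in \cite{Xarles}, where $\tilde A_\beta$ is
found as a further factor of a jacobian containing $A_\beta^2$.
\end{rem}

\section{Rank 2}
\label{rank2}

\begin{thm}
\label{rank2thm}
For every elliptic curve $E$ over $\Q$ there is a squarefree $g\in\Q[u]$ of
degree at most $2k(E)$, having both a real root and a nonreal root, such that
$\rank(E_g(\Q(u)))\ge2$.
\end{thm}

\begin{proof}
We may replace $E$ by a quadratic twist, since this only multiplies $g$ by a
constant. We may also discard square factors of $g$ at the end. So it is enough
to find a polynomial of degree at most $2k(E)$ that gives rank at least $2$ and
has a real and a nonreal root of odd multiplicity. In each case the bound on
the rank comes from Lemma \ref{indep}.

\smallskip
\emph{Case 1: $j(E)>1728$.} By \eqref{jinv} we may take $E=A_\beta$ with
$\beta>27/4$. We use Mestre's twist. In Lemma \ref{ident} take
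$(a,b,c)=(u^2,1,-u^2-1)$, and let
$$
g=(u^2+1)G=(u^2+1)\bigl((u^4+u^2+1)^3-\beta u^4(u^2+1)^2\bigr).
$$
By \eqref{values}, $E_g$ contains the points
$$
(x_1,y_1)=\Bigl(-\frac{p}{bc},\frac1{(u^2+1)^2}\Bigr),\qquad
(x_2,y_2)=\Bigl(-\frac{p}{ca},\frac1{u^3(u^2+1)^2}\Bigr).
$$
The function $x_1'/y_1$ is odd, $x_2'/y_2$ is even, and neither is zero. The
polynomial $g$ has degree $14$ and simple roots at $\pm\sqrt{-1}$. It changes
sign because $g(0)=1$ and $g(1)=2(27-4\beta)<0$.

\smallskip
\emph{Case 2: $j(E)<1728$ and $j(E)\ne0$.} Now $E=A_\beta$ with $\beta<27/4$,
and we use Xarles's twist. Let $h(x)=x^4+x^3+\beta/64$. This quartic has
invariants $I=3\beta/16$ and $J=-27\beta/64$, so the curve $y^2=h(x)$ is
isomorphic to $y^2=x^3-(I/3)x-J/27$, and hence to $A_\beta$. Put
$$
\nu=(u+1)(u^2+1),\qquad z=-(u^2+u+1)/\nu,\qquad
g=\beta\nu^4-64u^3(u^2+u+1)^3.
$$
From $z+1=u^3/\nu$ and $uz+1=1/\nu$ we get
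$$
h(z)=h(uz)=g/(8\nu^2)^2.
$$
The derivatives $z'$ and $(uz)'$ are not proportional, because $z$ has three
poles and so $(u-\lambda)z$ is never constant. The polynomial $g$ has degree
$12$, and it changes sign because $g(-1)=64$ and $g(1)=64(4\beta-27)<0$.
Finally, $h$ has four simple roots. At most two are real, since the derivative
of $h$ changes sign only once. The map $z$ has degree $3$, so its fiber over a
nonreal root of $h$ contains a nonreal root of $g$ of odd multiplicity.

\smallskip
\emph{Case 3: $j(E)=1728$.} Here $E$ is $y^2=x^3+mx$ with $m\in\Q^\times$,
which is $2$-isogenous to $y^2=x^3-4mx$. Put
$$
v=\frac{2mu}{u^2-m},\qquad \rho=\frac{u^2+m}{m(u^2-m)},\qquad
h=-v(2v^2+m)(4v^4+m^2),
$$
so that $v^2+m=m^3\rho^2$. Let $x_1=-v(2v^2+m)/m$ and $x_2=-(2v^2+m)/v$. Then
$$
x_1^2+m=\frac{(v^2+m)(4v^4+m^2)}{m^2},\qquad x_2^2-4m=\frac{4v^4+m^2}{v^2}.
$$
Therefore $x_1^3+mx_1=h\rho^2$ and $x_2^3-4mx_2=h/v^4$. Take
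$$
g=(u^2-m)^8h,\qquad y_1=\rho(u^2-m)^{-4},\qquad y_2=v^{-2}(u^2-m)^{-4}.
$$
The quotient of $x_1'/y_1$ by $x_2'/y_2$ is a nonzero element of
$\rho^{-1}\Q(v)$. It is not constant, since $u\mapsto-m/u$ fixes $v$ and negates
$\rho$. The polynomial $g$ has degree $15$, so it has a real root of odd
multiplicity. The map $v$ is branched only over $v^2=-m$, so the roots of
$4v^4+m^2$ lift to simple nonreal roots of $g$.

\smallskip
\emph{Case 4: $j(E)=0$.} Here $E$ is $y^2=x^3+m$, which is $3$-isogenous to
$y^2=x^3-27m$. Put $t=u^3/m$ and
$$
a=t(t-8)^2,\qquad b=-(t+4)^3,\qquad c=(t-8)^2+27t^2.
$$
Then $a+b+c=0$, and
\begin{align*}
a-b&=2t^3-4t^2+112t+64,\\
b-c&=-t^3-40t^2-32t-128,\\
c-a&=-t^3+44t^2-80t+64.
\end{align*}
Define
$$
x_1=u\,\frac{b-c}{a-b},\qquad x_2=\frac{m(t+4)}{u^2}\cdot\frac{c-a}{a-b},\qquad
\tau=\frac{t-8}{t}.
$$
We have
\begin{align*}
\frac{t^2(a-b)^3}{m}\bigl(\tau^2(x_1^3+m)-(x_2^3-27m)\bigr)
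&=a(b-c)^3+b(c-a)^3+c(a-b)^3\\
&=(a+b+c)(a-b)(b-c)(c-a)=0.
\end{align*}
So we may take $y_1=(a-b)^{-2}$, $y_2=\tau y_1$, and
$$
g=(a-b)^4(x_1^3+m)=m(a-b)\bigl(t(b-c)^3+(a-b)^3\bigr).
$$
As $u\to\infty$ we have $x_1\sim-u/2$, $x_2\sim-u/2$, and $\tau\to1$. As
$u\to0$ we have $x_1\sim-2u$, $x_2\sim4m/u^2$, and $\tau\sim-8m/u^3$. Thus the
quotient $x_2'/(\tau x_1')$ takes the values $1$ and $-1/2$, and is not
constant. As a polynomial in $t$, $g$ has degree $13$ and nonzero constant
term, so it has a nonzero real root of odd multiplicity. As a polynomial in
$u$ it therefore has degree $39$, and has a real root and two nonreal roots of
odd multiplicity.
\end{proof}

\begin{rem}
The formulas in Case 4 come from the graph of the $3$-isogeny, by the tangent
construction on the plane cubics $x_2^3-27m=\tau^2(x_1^3+m)$. This way of
finding rational curves on Kummer surfaces is in the spirit of Kuwata and Wang
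\cite{KW}.
\end{rem}

\section{Rank 4}
\label{rank4}

In this section
$$
E: y^2=f(x)=x^3+45x-18,\qquad \tilde E: y^2=\tilde f(x)=x^3+(15x-12)^2.
$$
With $\beta=-1125/4$ we have
\begin{equation}
\label{scale}
f\Bigl(\frac{2x}{5}\Bigr)=\frac{8}{125}f_\beta(x),\qquad
\tilde f\Bigl(-\frac{4x}{5}\Bigr)=-\frac{64}{125}\tilde f_\beta(x).
\end{equation}
The curves $E$ and $\tilde E$ lie in the isogeny class 162C of \cite{Cremona}.
Since everything depends on this, including the correct quadratic twist, we
verify the isogeny directly.

\begin{lem}
\label{isog}
There is an isogeny $E\to\tilde E$ of degree $7$ defined over $\Q$.
\end{lem}

\begin{proof}
The cubic
$$
\psi(x)=f(x)+27(x+1)^2=x^3+27x^2+99x+9
$$
is irreducible over $\Q$. Let $\xi_1,\xi_2,\xi_3$ be its roots. The points
$R_i=(\xi_i,\sqrt{-27}(\xi_i+1))$ of $E$ are collinear, so $R_1+R_2+R_3=O$.

Doubling on $E$ sends $x$ to $(x^4-90x^2+144x+2025)/(4f(x))$. The numerator
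equals $(x-27)\psi(x)+108(5x+21)(x+1)$, and
$4f(\xi_i)=-108(\xi_i+1)^2$. Hence $x(2R_i)=\mu(\xi_i)$, where
$\mu(x)=-(5x+21)/(x+1)$. Expanding gives
$$
(x+1)^3\psi(\mu(x))=64\,\psi(x),
$$
so $\mu$ permutes the $\xi_i$. Its fixed points are quadratic over $\Q$, so it
permutes them cyclically. Thus, with $R=R_1$, the six distinct points $\pm R_i$
are $\pm R,\pm2R,\pm4R$, and $R\pm2R\pm4R=O$ for some choice of signs. This
forces $R$ to have order $7$. The group it generates consists of $O$ and the
points with $\psi(x)=0$, so it is defined over $\Q$.

The first three power sums of the $\xi_i$ are $-27$, $531$, $-11691$. Hence
$$
\sum_i(6\xi_i^2+90)=3456,\qquad \sum_i(10\xi_i^3+270\xi_i-72)=-124416.
$$
By V\'elu's formulas \cite{Velu}, the quotient of $E$ by this group is
$$
y^2=x^3+(45-5\cdot3456)x+(-18+7\cdot124416)=x^3-17235x+870894.
$$
Replacing $x$ by $x+75$ gives $\tilde E$.
\end{proof}

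Parametrize the conic $X^2+Y^2=2Z^2$ by
$$
X=u^2+2u-1,\qquad Y=u^2-2u-1,\qquad Z=u^2+1,
$$
and put
\begin{equation}
\label{gdef}
p=4Z^4-X^2Y^2,\qquad g=5\bigl(p^3+1125(XYZ)^4\bigr).
\end{equation}
This is the polynomial $g$ of the introduction.

\begin{thm}
\label{rank4thm}
The twist $E_g$ has rank at least $4$ over $\Q(u)$. Four independent points are
$$
\Bigl(\frac{p}{5X^2Z^2},\frac1{25X^3Z^3}\Bigr),\qquad
\Bigl(\frac{p}{5Y^2Z^2},\frac1{25Y^3Z^3}\Bigr),
$$
and the images, under a $7$-isogeny $\tilde E_g\to E_g$, of the points
$$
\Bigl(\frac{4p}{5X^4},\frac8{25X^6}\Bigr),\qquad
\Bigl(\frac{4p}{5Y^4},\frac8{25Y^6}\Bigr).
$$
\end{thm}

\begin{proof}
Apply Lemma \ref{ident} with $\beta=-1125/4$ and $(a,b,c)=(X^2,Y^2,-2Z^2)$. The
polynomial $p=c^2-ab$ of that lemma is the one in \eqref{gdef}, and $G=g/5$.
Since $XY'-X'Y=4Z$, we have $W=8XYZ$. By \eqref{values} and \eqref{scale},
$$
f\Bigl(-\frac{2p}{5ca}\Bigr)=-\frac{8}{125}\cdot\frac{G}{(ca)^3}
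=\frac{g}{625X^6Z^6},\qquad
\tilde f\Bigl(\frac{4p}{5a^2}\Bigr)=\frac{64}{125}\cdot\frac{G}{a^6}
=\frac{64g}{625X^{12}}.
$$
The same formulas hold with $b$ and $Y$ in place of $a$ and $X$. So the first
two points lie on $E_g$ and the last two lie on $\tilde E_g$.

By \eqref{derivs}, the functions $x'/y$ for the four points are, in order,
\begin{gather*}
20Y^3(X^2+2Z^2),\qquad -20X^3(Y^2+2Z^2),\\
20XYZ(Y^2+2Z^2),\qquad -20XYZ(X^2+2Z^2).
\end{gather*}
Only the first is nonzero at a root of $X$, and only the second is nonzero at a
root of $Y$. The quotient $(Y^2+2Z^2)/(X^2+2Z^2)$ equals $2$ at a root of $X$
and $1/2$ at a root of $Y$, so the last two are not proportional. The four
functions are therefore linearly independent, and the theorem follows from
Lemmas \ref{indep} and \ref{isog}.
\end{proof}

In \S\ref{densities} we will need the following information about $g$.

\begin{prop}
\label{factor}
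The polynomial $g$ is squarefree of degree $24$, and is a product of four
polynomials of degree $6$ in $\Q[u]$. Explicitly, if
$\kappa(m)=2m^3+6m^2Z-9mZ^2+3Z^3$, then
$$
g=20\,\kappa(2u)\,\kappa(-2u)\,\kappa(u^2-1)\,\kappa(1-u^2).
$$
\end{prop}

\begin{proof}
Let $\pi=XY/Z^2$, so that
$$
\pi=1-2\Bigl(\frac{2u}{Z}\Bigr)^2,\qquad
-\pi=1-2\Bigl(\frac{u^2-1}{Z}\Bigr)^2.
$$
Then $g=5Z^{12}\Gamma(\pi)$, where $\Gamma(\pi)=(4-\pi^2)^3+1125\pi^4$. With
$H(\pi)=\pi^3+33\pi^2-24\pi+8$ and $\gamma(t)=2t^3+6t^2-9t+3$ one checks that
$$
\Gamma(\pi)=H(\pi)H(-\pi),\qquad H(1-2t^2)=2\gamma(t)\gamma(-t).
$$
This gives the factorization.

We also have $\Gamma(\pi)=-64\tilde f_\beta(\pi^2/4-1)$, $\Gamma(0)=64$, and
$\Gamma(\pm1)=1152$. So $\Gamma$ has six distinct roots, none equal to $\pm1$.
The map $u\mapsto\pi$ has degree $4$, is branched only over $\pm1$ and
$\infty$, and sends $\infty$ to $1$. Hence $g$ has $24$ distinct roots.
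\end{proof}

\begin{cor}
\label{jac}
The hyperelliptic curve $C:s^2=g(u)$ has genus $11$, and its jacobian is
isogenous over $\Q$ to $E^4\times B$ for an abelian variety $B$ of dimension
$7$.
\end{cor}

\begin{proof}
The genus is given by Proposition \ref{factor}. The four morphisms $C\to E$ of
Theorem \ref{rank4thm} pull back an invariant differential to four linearly
independent differentials. So they induce a surjection $\Jac(C)\to E^4$ over
$\Q$, and Poincar\'e's reducibility theorem applies.
\end{proof}

\begin{rem}
For any $\beta$, suppose that $\tilde A_\beta$ is isogenous to the twist of
$A_\beta$ by $d$, and that the conic $X^2+Y^2+dZ^2=0$ has a rational point.
Then the same proof, with $(a,b,c)=(X^2,Y^2,dZ^2)$, gives a twist of rank at
least $4$. Theorem \ref{rank4thm} is the case $\beta=-1125/4$, $d=-2$. The
curve $\tilde A_\beta$ always has a rational $3$-isogeny, so our example comes
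from one of the finitely many rational points of $X_0(21)$.
\end{rem}

\section{Densities}
\label{densities}

\begin{thm}
\label{dens4}
If $E$ is isogenous over $\Q$ to a quadratic twist of $y^2=x^3+45x-18$, then
$$
N_4(E,x)\gg x^{1/12}.
$$
\end{thm}

\begin{proof}
We use Theorem 5.1(ii) of \cite{RS}, which rests on Theorem 1 of \cite{STop}.
It says that if $g\in\Q[u]$ is nonconstant and squarefree, with irreducible
factors of degree at most $6$, and $r=\rank(E_g(\Q(u)))$, then
$N_r(E,x)\gg x^{1/k}$ with $k=\lceil\deg(g)/2\rceil$. By Theorem
\ref{rank4thm} and Proposition \ref{factor}, this applies to a constant
multiple of \eqref{gdef}, with $r\ge4$ and $k=12$.
\end{proof}

The polynomials of \S\ref{rank2} may have irreducible factors of large degree,
and we must control the sign of their values. The next lemma is a variant of
Theorem 2 of \cite{STop}, whose lattice method we follow. We include a proof
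because we need the condition at the real place.

\begin{lem}
\label{count}
Let $F$ be a squarefree binary form of degree $2k$ with integer coefficients,
having an irreducible factor $F_1$ of degree at least $2$. Fix $v_0\in\Z^2$, an
integer $M\ge1$, and a nonempty open cone $U\subset\R^2$. Then
$\gg x^{1/k}/\log^2x$ integers $D$ with $|D|<x$ occur as the squarefree part of
a nonzero value $F(v)$ with $v\in U\cap(v_0+M\Z^2)$.
\end{lem}

\begin{proof}
We may assume that $F_1$ has coprime integer coefficients. Let $T$ be large.
By the prime ideal theorem there are $\gg T/\log T$ primes $\ell\in(T,2T]$
modulo which $F_1(X,1)$ has a root $\theta_\ell$. Since $T$ is large,
$\ell\nmid M$ and $\theta_\ell$ is a simple root of $F(X,1)$ modulo $\ell$. Let
$$
L_\ell=\{(a,b)\in\Z^2: a\equiv\theta_\ell b \pmod\ell\}.
$$
This lattice has index $\ell$, and $\ell$ divides $F_1(v)$ for $v\in L_\ell$.

Fix a small $\eta>0$. A nonzero $v\in\Z^2$ of length at most
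$\eta\sqrt{T/\log T}$ satisfies $0<|F_1(v)|<T^k$, so it lies in fewer than $k$
of the lattices $L_\ell$. There are $O(\eta^2T/\log T)$ such vectors. If $\eta$
is small enough, at least half of the $L_\ell$ contain none of them. Consider
one of these lattices. A reduced basis $e_1,e_2$ satisfies
$|e_1||e_2|\le2\ell$, so both basis vectors have length $O(\sqrt{T\log T})$.

The set $L_\ell\cap(v_0+M\Z^2)$ is a coset of $ML_\ell$. Since $U$ is an open
cone, this coset contains a vector $v$ such that the nine vectors
$$
v+M(ie_1+je_2),\qquad 0\le i,j\le2,
$$
lie in $U$ and have length $O(\sqrt{T\log T})$. By Hensel's lemma, an element
$(a,b)$ of $L_\ell$ with $\ell^2\mid F(a,b)$ either lies in $\ell\Z^2$ or
satisfies $a\equiv\tilde\theta_\ell b\pmod{\ell^2}$, where $\tilde\theta_\ell$
is the lift of the root $\theta_\ell$. These two conditions define two lines in
$L_\ell/\ell L_\ell\cong\F_\ell^2$, and each line contains at most three of our
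nine vectors. So at one of the nine, the value of $F$ is exactly divisible by
$\ell$. Its squarefree part $D_\ell$ is divisible by $\ell$ and is
$O((T\log T)^k)$.

An integer of this size has at most $k$ prime factors greater than $T$. Hence
there are $\gg T/\log T$ distinct $D_\ell$. Now take $T$ to be a small constant
times $x^{1/k}/\log x$.
\end{proof}

The use of a real root to change the root number goes back to Rohrlich
\cite{Rohrlich}; compare Corollary 5.2 of \cite{RS}.

\begin{prop}
\label{signs}
Let $E$ be an elliptic curve over $\Q$, and let $g\in\Q[u]$ be squarefree with
both a real root and a nonreal root. Put $r=\rank(E_g(\Q(u)))$ and
$k=\lceil\deg(g)/2\rceil$. Then for each $\varepsilon\in\{\pm1\}$,
$$
\#\{\text{squarefree } D: |D|<x,\ r_E(D)\ge r,\ w(E_D)=\varepsilon\}
\gg x^{1/k}/\log^2x.
$$
\end{prop}

\begin{proof}
After multiplying $g$ by a square we may assume that $g\in\Z[u]$. The form
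$F(X,Y)=Y^{2k}g(X/Y)$ is squarefree, takes both signs on $\R^2$, and has an
irreducible factor of degree at least $2$. Choose $v_0\in\Z^2$ with
$F(v_0)\ne0$. Let $A=E_{F(v_0)}$, let $N$ be the conductor of $A$, and put
$M=8N|F(v_0)|$.

If $v\in v_0+M\Z^2$, then $d=F(v)/F(v_0)$ is an integer congruent to $1$ modulo
$8N$. The character $\chi_d$ of $\Q(\sqrt d)$ therefore has conductor prime to
$N$, and $\chi_d(N)=1$. The standard formula for the root number of a twist
gives
$$
w(E_{F(v)})=w(A_d)=\chi_d(-N)\,w(A)=\sign(d)\,w(A).
$$
Let $U$ be the open cone on which $F/F(v_0)$ has sign $\varepsilon\,w(A)$. Then
Lemma \ref{count} produces $\gg x^{1/k}/\log^2x$ values of $D$ with
$w(E_D)=\varepsilon$. With at most one exception, each of them lies in
$g(\xi)(\Q^\times)^2$ for some $\xi\in\Q$. By Silverman's specialization theorem
(Theorem C of \cite{Silverman}), $E_{g(\xi)}(\Q)$ has rank at least $r$ for all
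but finitely many $\xi$. So $r_E(D)\ge r$ for all but boundedly many of these
$D$.
\end{proof}

\begin{thm}
\label{dens3}
Let $E$ be any elliptic curve over $\Q$, and define $k(E)$ by \eqref{kdef}.
\begin{enumerate}
\item[(i)]
There are $\gg x^{1/k(E)}/\log^2x$ squarefree $D$ with $|D|<x$, $r_E(D)\ge2$,
and $w(E_D)=-1$.
\item[(ii)]
If the twists of $E$ satisfy the Parity Conjecture, then
$$
N_3^+(E,x)\gg x^{1/k(E)}/\log^2x.
$$
\end{enumerate}
\end{thm}

\begin{proof}
For (i), apply Proposition \ref{signs} with $\varepsilon=-1$ to the polynomial
of Theorem \ref{rank2thm}. Under the Parity Conjecture these twists have odd
rank, which gives (ii).
\end{proof}

\section{Remarks and questions}
\label{remarks}

\begin{rem}
One might hope to combine Theorem \ref{rank4thm} with parity to bound
$N_5(E,x)$ from below. This fails, because every specialization has root number
$+1$.

To see this, scale a rational point $(X,Y,Z)$ of the conic to coprime integers,
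and let $D>0$ be the corresponding value of \eqref{gdef}. Then $XYZ$ is prime
to $6$, $3\mid p$, and $16\mid X^2-Y^2$. It follows that $D$ is a square in
$\Q_3$. With $(a,b,c)=(X^2,Y^2,-2Z^2)$ we have
$$
4D/5=\bigl((a-b)(b-c)(c-a)\bigr)^2+1152(abc)^2,
$$
so $D/64\equiv2$ or $3\pmod4$, and $\Q(\sqrt D)$ is ramified at $2$. The curve
$E$ has conductor $162$, root number $+1$, and nonsplit multiplicative
reduction at $2$ (see \cite{Cremona}). By the formulas of \cite{Rohrlich},
twisting by $D$ multiplies the local root number at each prime $\ell\ne3$ by the
Hilbert symbol $(D,-1)_\ell$, and leaves the one at $3$ unchanged. The product
formula now gives $w(E_D)=+1$.
\end{rem}

Over other fields the construction of \S\ref{construct} goes further.

\begin{prop}
\label{fields}
Let $K$ be a field of characteristic zero in which $-1$ is a sum of two
squares. Then every elliptic curve over $K$ with $j\ne0,1728$ has a nonconstant
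quadratic twist of rank at least $3$ over $K(u)$. The curve $y^2=x^3-9x+9$ has
one of rank at least $5$.
\end{prop}

\begin{proof}
Let $X,Y,Z\in K[u]$ parametrize the conic $X^2+Y^2+Z^2=0$. In Lemma
\ref{ident} take $(a,b,c)=(X^2,Y^2,Z^2)$, and let $g=-G$. The twist of
$A_\beta$ by $g$ contains the point $(-p/(ab),(XY)^{-3})$ and its two cyclic
permutations. The twist of $\tilde A_\beta$ by $g$ contains $(-p/a^2,X^{-6})$
and $(-p/b^2,Y^{-6})$. By \eqref{derivs}, the five functions $x'/y$ are
$-W/(XYZ)$ times
$$
Z^3(a-b),\quad X^3(b-c),\quad Y^3(c-a),\quad XYZ(b-c),\quad XYZ(c-a).
$$
These quintic forms are linearly independent on the conic. Indeed, the sign
changes of $X,Y,Z$ act on the first four through distinct characters, and the
last two share a character but are not proportional. Lemma \ref{indep}, applied
to the first three points, gives the first assertion. Since
$\tilde f_9(x-3)=f_9(x)$, all five points can be used when $\beta=9$.
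\end{proof}

The conic in this proof has no real points, and we have not been able to prove
either assertion over $\Q$. Nor have we found a twist of rank $3$ over $\Q(u)$
by a polynomial of degree at most $10$, which is the other alternative in
Problem 6.1 of \cite{RS}. We make no claim that the exponents in
\S\ref{densities} are best possible.

\begin{prob}
Find an elliptic curve $E$ over $\Q$ and a squarefree $g\in\Q[u]$ with a real
root such that $\rank(E_g(\Q(u)))\ge4$. Under the Parity Conjecture this would
give $N_5(E,x)\gg x^\delta$ for some $\delta>0$.
\end{prob}

\begin{prob}
Does every elliptic curve over $\Q$ have a nonconstant quadratic twist of rank
at least $3$ over $\Q(u)$?
\end{prob}

\end{document}
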